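\documentclass{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\orb}{orb}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\BP}{\mathcal{BP}}
\newcommand{\Sym}{\mathfrak{S}}

\title{Enumeration of $k$-connected bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count labeled and unlabeled $k$-connected bipartite graphs for every $k$, extending the enumeration of bipartite blocks (the case $k=2$) by Gainer-Dewar and Gessel. We begin with the minimal sets of vertices that have fewer than $k$ neighbors. These sets may overlap, but any cluster of them again has fewer than $k$ neighbors, and this leads to a sieve for $k$-connectivity that respects automorphisms. The sieve gives a functional equation from which we obtain the $\Sym_2$-cycle index for $k$-connected bicolored graphs, and then the cycle index for $k$-connected bipartite graphs. For fixed $k$, the number of these graphs on $n$ vertices can thereby be found in polynomial time in the labeled case and in time $e^{O(\sqrt n)}$ in the unlabeled case. The same results hold for $k$-connected graphs that need not be bipartite, and for $k$-edge-connected graphs.
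\end{abstract}

\section{Introduction}

A graph is \emph{$k$-connected} if it has more than $k$ vertices and stays connected whenever fewer than $k$ of them are removed. It is \emph{bicolored} if its vertices have been properly colored black and white, and \emph{bipartite} if such a coloring exists. Connected graphs can be counted by inclusion--exclusion. If $a(x)$ and $f(x)$ are the exponential generating functions for labeled graphs and for labeled connected graphs, then
\begin{equation}\label{eq:exp}
a(x)\,e^{-f(x)}=1.
\end{equation}
Indeed, the left side counts graphs in which some components have been marked, with a factor $-1$ for each mark, and the markings of a nonempty graph cancel. Our aim is to find a version of \eqref{eq:exp} for $k$-connectivity.

For $k=2$ and $k=3$ the usual approach is to decompose a graph along its separators. The decomposition into blocks was used by Ford and Uhlenbeck \cite{FU} to count labeled $2$-connected graphs, by Robinson \cite{Rob70} to count unlabeled ones, and by Harary and Robinson \cite{HR} to count labeled bipartite blocks. Gainer-Dewar and Gessel \cite{GG} counted unlabeled bipartite blocks by finding their cycle index, keeping track of the action of $\Sym_2$ that exchanges the two colors. The decomposition along pairs of vertices was used by Walsh \cite{WalshL,WalshU} to count labeled and unlabeled $3$-connected graphs (see also \cite{RW,GLLW}). Bridgeless graphs were counted by Hanlon and Robinson \cite{HanRob}, and $3$-edge-connected graphs by Pootheri \cite{Poo}.

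It is harder to go further in this way. The $3$-connected components of a bipartite graph need not be bipartite, and larger separators can cross one another in complicated patterns (see \cite{KP}). Rooted $3$-connected bipartite \emph{planar maps} have been counted by Noy, Requil\'e, and Ru\'e \cite{NRR}, but we know of no earlier enumeration, other than by listing the graphs, of $3$-connected bipartite graphs or of $k$-connected graphs for any $k\ge4$, whether labeled or unlabeled. The tables in \cite[A128953 and A086216]{OEIS} stop at $15$ vertices for $3$-connected bipartite graphs and at $12$ vertices for $4$-connected graphs.

So instead of decomposing a graph, we mark its defects, as in \eqref{eq:exp}. The part of the components is played by the minimal nonempty sets of vertices with fewer than $k$ neighbors. Unlike components, these sets can overlap and can be joined by edges. We show that overlapping sets merge into clusters that still have fewer than $k$ neighbors. Each cluster therefore meets the other clusters in a bounded number of edges, and the ways of fitting clusters together can be counted without looking inside them.

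Our main result, Theorem~\ref{thm:main}, gives the cycle index for $k$-connected bipartite graphs, and also for all $k$-connected graphs, for every $k$. Theorem~\ref{thm:time} shows that for fixed $k$ the formula yields the labeled numbers in time polynomial in the number $n$ of vertices, and the unlabeled numbers in time $e^{O(\sqrt n)}$. The latter is the order of the number of cycle types that the formulas of \cite{GG} run over when $k=2$. Edge-connectivity is treated in Theorem~\ref{thm:edge}. The constants in these bounds grow quickly with $k$, and for $k=2$ the formula of \cite{GG} is simpler than ours. We have not programmed the method and give no new tables; some small cases are worked by hand in Appendix~\ref{s:num}.

Several ingredients have a history. The arguments of Section~\ref{s:weak} adapt those of Watkins \cite{Wat} and Mader \cite{Mad} on atoms of graphs. Marking minimal defects with signs is the method by which Robinson \cite{Rob73} counted acyclic and strong digraphs, and grouping overlapping defects into clusters is familiar from the polymer expansions of statistical mechanics. The counting of graphs of bounded degree goes back to Read \cite{Read}, and our recurrence \eqref{eq:Jrec} removes one orbit at a time, as does the recurrence of Cheng and Xu \cite{CX} for unlabeled regular graphs. The treatment of colors follows Henderson \cite{Hen} and \cite{GG}.

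\section{The theory of species}

\subsection{$\Gamma$-species and cycle indices}

We recall what we need from \cite{BLL,Hen,GG}. A \emph{species} $F$ assigns to each finite set $A$ a finite set $F[A]$ of structures, functorially with respect to bijections. For a finite group $\Gamma$, a \emph{$\Gamma$-species} is a species with an action of $\Gamma$ on its structures that commutes with relabeling. Its \emph{$\Gamma$-cycle index} is given by
\[
Z_F^\Gamma(\gamma)=\sum_{n\ge0}\frac1{n!}\sum_{\sigma\in\Sym_n}\fix(\gamma\cdot F[\sigma])\,p_1^{\sigma_1}p_2^{\sigma_2}\cdots\qquad(\gamma\in\Gamma),
\]
where $\sigma_j$ is the number of $j$-cycles of $\sigma$. We give $p_j$ degree $j$. The ordinary cycle index $Z_F$ is the value at the identity $e$. There are $n!\,[p_1^n]Z_F$ labeled and $[x^n]Z_F(x,x^2,\dots)$ unlabeled $F$-structures of size $n$.

\begin{theorem}[{\cite[\S2.2]{GG}}]\label{thm:quot}
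The species $F/\Gamma$ of $\Gamma$-orbits of $F$-structures has cycle index
$Z_{F/\Gamma}=|\Gamma|^{-1}\sum_{\gamma\in\Gamma}Z_F^\Gamma(\gamma)$.
\end{theorem}

We write $\sum_{[A]}$ for a sum over isomorphism classes of finite objects $A$, and we use two standard facts about isomorphism-invariant weights $f$.
\begin{enumerate}
\item[(F1)] If the objects are pairs $(A,s)$, where $s$ is an additional structure on $A$, then by the orbit--stabilizer theorem
\[
\sum_{[A,s]}\frac{f(A,s)}{|\Aut(A,s)|}=\sum_{[A]}\frac1{|\Aut A|}\sum_s f(A,s).
\]
\item[(F2)] If the objects are arbitrary disjoint unions of indecomposable ones, the decomposition is unique, and $f$ is multiplicative, then $\sum_{[A]}f(A)/|\Aut A|$ is the exponential of the same sum over indecomposable objects.
\end{enumerate}

\subsection{Colored graphs and frames}

Fix a finite graph $H$, with loops allowed, whose vertices we call \emph{colors}, and let $\Gamma=\Aut H$. An \emph{$H$-colored graph} is a simple graph with a color $c(u)$ on each vertex $u$, such that adjacent vertices have adjacent colors. The group $\Gamma$ acts by changing the colors. For $H=K_2$ we get bicolored graphs, with $\Gamma=\Sym_2=\{e,\tau\}$. If $H$ is one vertex with a loop we get all graphs.

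We will need to study a piece of a graph together with its edges to a few outside vertices.

\begin{definition}
A \emph{context} is a triple $\xi=(\gamma,B,\beta)$, where $\gamma\in\Gamma$ and $\beta$ is a permutation of a finite set $B$ of \emph{terminals}. We put $\xi^d=(\gamma^d,B,\beta^d)$. A \emph{tag} is a pair $(c,T)$ consisting of a color $c$ and a set $T\subseteq B$, and $\xi$ permutes the tags by $(c,T)\mapsto(\gamma c,\beta T)$.

A \emph{frame} $\Phi$ over $\xi$ is a finite set $U$ of vertices with a permutation $\sigma$ and a tag $(c(u),T(u))$ on each $u\in U$, such that $\xi$ takes the tag of $u$ to the tag of $\sigma u$. We regard $u$ as joined by edges to the terminals in $T(u)$, and we put $N(\Phi)=\bigcup_uT(u)$. An isomorphism of frames over $\xi$ is a bijection of vertices that preserves tags and commutes with the permutations. A \emph{graph on $\Phi$} is a $\sigma$-invariant graph with vertex set $U$ that is $H$-colored by $c$.
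\end{definition}

Along a $j$-cycle of $\sigma$ the tags run through a $\xi$-orbit $o$ whose size divides $j$. We record this cycle by a variable $p_{j,o}$ of degree $j$, and let $p_\Phi$ be the product of these variables over all cycles. The monomial $p_\Phi=\prod p_{j,o}^{m_{j,o}}$ determines $\Phi$ up to isomorphism, and $\Phi$ has
\[
z_\Phi=\prod_{j,o}(j/|o|)^{m_{j,o}}\,m_{j,o}!
\]
automorphisms. For $d\ge1$, let $\psi_d$ be the substitution that takes the variable $p_{j,o'}$ of $\xi^d$ to the variable $p_{dj,o}$ of $\xi$, where $o$ is the $\xi$-orbit containing $o'$.

We write $(\gamma,\varnothing)$ for a context with no terminals. A colored graph is fixed by the combined action of $\gamma$ and $\sigma$ if and only if $\sigma$ preserves its edges and $c(\sigma u)=\gamma c(u)$ for all $u$. So (F1) gives the following description of the $\Gamma$-cycle index.

\begin{lemma}\label{lem:frames}
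Let $F$ be the $\Gamma$-species of $H$-colored graphs whose underlying graphs have a given property, and let $f(\Phi)$ be the number of graphs on $\Phi$ with this property. Then $Z_F^\Gamma(\gamma)$ is obtained from the sum $\sum_{[\Phi]}f(\Phi)\,p_\Phi/z_\Phi$ over frames over $(\gamma,\varnothing)$ by setting $p_{j,o}=p_j$.
\end{lemma}

\section{The species of $k$-connected bipartite graphs}

\subsection{Introduction}

Fix $k\ge1$. We denote by $\cG_{H,k}$ the $\Gamma$-species of $k$-connected $H$-colored graphs, by $\BC_k$ the special case $H=K_2$, and by $\BP_k$ the species of $k$-connected bipartite graphs. The two bicolorings of a connected bipartite graph are exchanged by $\tau$, so
\begin{equation}\label{eq:bp}
\BP_k=\BC_k/\Sym_2.
\end{equation}
It is thus enough to find the $\Gamma$-cycle index of $\cG_{H,k}$. We first express the $k$-connectivity of a single graph as a signed sum, and then add these sums over all graphs on a frame.

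\subsection{Sets with few neighbors}\label{s:weak}

Let $G$ be a graph with vertex set $V$. A \emph{separator} is a set of vertices, possibly empty, whose removal leaves a disconnected graph. For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $X^*=V\setminus(X\cup N(X))$. If $X$ and $X^*$ are both nonempty then $N(X)$ is a separator. Since $X\cup N(X)$ is the union of the closed neighborhoods of the vertices of $X$, its size is a submodular function of $X$, and therefore
\begin{equation}\label{eq:submod}
|N(X\cup Y)|+|N(X\cap Y)|\le|N(X)|+|N(Y)|.
\end{equation}

\begin{definition}
A set $X\subseteq V$ is \emph{weak} if it is nonempty and $|N(X)|<k$. It is \emph{critical} if it is weak and has no weak proper subset, and \emph{light} if it is weak and $|X|\le|X^*|$. A nonempty family of sets is \emph{connected} if its intersection graph is connected.
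\end{definition}

If $Y\subseteq X$ then $Y^*\supseteq X^*$, so a weak subset of a light set is light. Note also that whether a subset of $X$ is weak or critical depends only on the edges that meet $X$.

Suppose that a critical set $Y$ meets a set $X$ and is not contained in it. Then $X\cap Y$ is a nonempty proper subset of $Y$, so $|N(X\cap Y)|\ge k>|N(Y)|$, and \eqref{eq:submod} gives
\begin{equation}\label{eq:drop}
|N(X\cup Y)|<|N(X)|.
\end{equation}
The members of a connected family can be listed so that each one after the first meets the union of those before it. Adding them one at a time, we obtain our first lemma from \eqref{eq:drop}.

\begin{lemma}\label{lem:cluster}
The union of a connected family of critical sets is weak.
\end{lemma}

Now suppose that $G$ has a separator with fewer than $k$ vertices. Let $S$ be a separator of minimum size and let $A$ be the vertex set of a smallest component of $G-S$. Then $N(A)\subseteq S$ is a separator, so $N(A)=S$, and $A$ is light. Let $Y$ be a critical set that meets $A$ and is not contained in $A$. We show that $Y$ is not light.

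By \eqref{eq:drop}, $N(A\cup Y)$ is too small to be a separator, so $A^*\cap Y^*=(A\cup Y)^*$ is empty. Put $T=N(Y)$. The set $A\cap Y$ has at least $k$ neighbors, all lying in $(A\cap T)\cup(S\cap T)\cup(S\cap Y)$. Hence
\[
|A\cap T|+|S\cap T|+|S\cap Y|\ge k.
\]
On the other hand,
\[
|S\cap Y|+|S\cap T|+|S\cap Y^*|=|S|<k,\qquad
|A\cap T|+|S\cap T|+|A^*\cap T|=|T|<k.
\]
It follows that $|S\cap Y^*|<|A\cap T|$ and $|A^*\cap T|<|S\cap Y|$. Since $A^*\cap Y^*$ is empty,
\begin{align*}
|Y^*|&=|A\cap Y^*|+|S\cap Y^*|<|A\cap Y^*|+|A\cap T|\le|A|,\\
|A^*|&=|A^*\cap Y|+|A^*\cap T|<|A^*\cap Y|+|S\cap Y|\le|Y|.
\end{align*}
Thus $|Y^*|<|A|\le|A^*|<|Y|$, as claimed. We have proved the following.

\begin{lemma}\label{lem:atom}
If $G$ has a separator with fewer than $k$ vertices, then $G$ has a light set $A$ which contains every light critical set that meets it.
\end{lemma}

\subsection{A sieve for $k$-connectivity}

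If $\sigma$ is an automorphism of $G$ and $\cF$ is a $\sigma$-invariant family of sets, we write $\orb(\cF,\sigma)$ for the number of orbits of $\sigma$ on $\cF$. A \emph{packing} is a family, possibly empty, of pairwise disjoint weak sets.

\begin{definition}
For a weak set $X$ and an automorphism $\pi$ of $G$ with $\pi X=X$, let
\[
w(X,\pi)=\sum_{\cF}(-1)^{\orb(\cF,\pi)},
\]
where $\cF$ runs over the $\pi$-invariant connected families of critical sets with union $X$. For a $\sigma$-invariant packing $\cU$, let $w(\cU,\sigma)=\prod w(X,\sigma^d)$, where the product is over one set $X$ from each orbit of $\sigma$ on $\cU$, and $d$ is the length of that orbit.
\end{definition}

The choice of representatives does not matter, because $\sigma$ is an automorphism. The number $w(X,\pi)$ depends only on the edges meeting $X$ and on the restriction of $\pi$ to $X$.

Let $\cF$ be any $\sigma$-invariant family of critical sets. We call the unions of its connected components its \emph{clusters}. By Lemma~\ref{lem:cluster} they form a $\sigma$-invariant packing. To construct a family $\cF$ with a given packing $\cU$ of clusters, we choose, for one set $X$ in each orbit, a $\sigma^d$-invariant connected family with union $X$, and take all its translates. The orbits of $\sigma$ on $\cF$ correspond to the orbits of $\sigma^d$ on the chosen families. Therefore
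\begin{equation}\label{eq:group}
w(\cU,\sigma)=\sum_{\cF\text{ with clusters }\cU}(-1)^{\orb(\cF,\sigma)}.
\end{equation}

We sum \eqref{eq:group} in two ways. First, let $U$ be a $\sigma$-invariant weak set, and sum over the invariant packings by subsets of $U$. On the right we get every union of orbits of critical subsets of $U$. There is at least one such orbit, so the sum is $0$.

Second, sum over the invariant packings by light sets. On the right we get the invariant families all of whose clusters are light; call these \emph{admissible}. If $G$ has no separator with fewer than $k$ vertices, then there are no light sets and only the empty family is admissible. Otherwise, take $A$ as in Lemma~\ref{lem:atom}, and let $\mathcal O$ be the $\sigma$-orbit of some critical subset of $A$. Let $\cF$ be admissible and let $\cF'$ be obtained from it by adding $\mathcal O$ if it is absent and removing it if it is present. All members of $\cF'$ are light, being weak subsets of light sets. Every translate $\sigma^iA$ has the property in Lemma~\ref{lem:atom}. So if one member of a component of $\cF'$ meets $\sigma^iA$, then all its members lie in $\sigma^iA$, and their union is light by Lemma~\ref{lem:cluster}. A component of $\cF'$ that meets no translate of $A$ meets no member of $\mathcal O$, and so is a component of $\cF$. Thus $\cF'$ is admissible, and $\cF\mapsto\cF'$ is a sign-reversing involution. This gives our sieve.

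\begin{theorem}\label{thm:sieve}
Let $\sigma$ be an automorphism of a graph $G$.
\begin{enumerate}
\item[(a)] If $U$ is weak and $\sigma U=U$, then the sum of $w(\cU,\sigma)$ over all $\sigma$-invariant packings by subsets of $U$ is $0$.
\item[(b)] If $G$ has more than $k$ vertices, then the sum of $w(\cU,\sigma)$ over all $\sigma$-invariant packings by light sets is $1$ if $G$ is $k$-connected and $0$ otherwise.
\end{enumerate}
\end{theorem}

\subsection{Summing over graphs}

\subsubsection{Outlines}

Let $\Phi$ be a frame over $\xi=(\gamma,B,\beta)$ with vertex set $U$ and permutation $\sigma$. We extend $\sigma$ to $B$ by $\beta$. A graph on $\Phi$, together with the edges to the terminals, is then a graph on $U\sqcup B$ with automorphism $\sigma$. Neighborhoods and weights always refer to this larger graph. If $U$ is nonempty and $|N(\Phi)|<k$, then $U$ is weak, and we define
\[
W(\Phi)=\sum_{G\text{ on }\Phi}w(U,\sigma).
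\]
These integers are the unknowns in our functional equation. They do not change when terminals are renamed or when terminals outside $N(\Phi)$ are deleted, so we need them only for contexts with fewer than $k$ terminals.

An \emph{outline} on a frame $\Phi$ is a graph on $\Phi$ together with a $\sigma$-invariant packing $\cU$ by subsets of $U$, such that no edge has both ends in the same member of $\cU$. If $X\in\cU$ lies in an orbit of length $d$, then $X$ with the permutation $\sigma^d$ is a frame $\Phi_X$ over the context $(\gamma^d,N(X),\sigma^d|_{N(X)})$. The \emph{weight} of the outline is $\prod W(\Phi_X)$, with one factor for each orbit.

Any graph on $\Phi$ with an invariant packing $\cU$ by subsets of $U$ yields an outline when we erase the edges inside the members of $\cU$. This does not change $N(X)$ for $X\in\cU$. To restore the edges we choose a graph on $\Phi_X$, independently for one $X$ in each orbit, and translate it by $\sigma$. The factor $w(X,\sigma^d)$ depends only on the outline and on the graph chosen on $\Phi_X$. This proves the next lemma.

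\begin{lemma}\label{lem:outline}
The weight of an outline is the sum of $w(\cU,\sigma)$ over all pairs $(G,\cU)$ that yield it.
\end{lemma}

\subsubsection{Patches and shells}

To count outlines we cut them apart, giving each member of the packing private copies of its neighbors in $U$. The following definition describes the pieces.

\begin{definition}
A \emph{patch} $P$ over $\xi=(\gamma,B,\beta)$ is of one of two sorts. A \emph{dot} is a frame over $\xi$ with one vertex, and has weight $W(P)=1$. A \emph{proper patch} consists of a set $D$ of colored \emph{ghosts}, each declared \emph{loose} or \emph{linked}; a permutation $\delta$ of $D$ that preserves these two kinds and satisfies $c(\delta g)=\gamma c(g)$; and a nonempty frame $\Psi$ over $(\gamma,B\sqcup D,\beta\sqcup\delta)$. We require that
\begin{enumerate}
\item[(P1)] $|N(\Psi)|<k$ and $D\subseteq N(\Psi)$;
\item[(P2)] a ghost and a vertex joined to it have adjacent colors;
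\item[(P3)] each linked ghost is joined to fewer than $k$ vertices.
\end{enumerate}
Its weight is $W(P)=W(\Psi)$. In either case $|P|$ is the number of vertices of $P$, not counting ghosts or terminals, and $p_P$ is the monomial of the frame over $\xi$ that remains when the ghosts are deleted. Isomorphisms of patches fix the terminals in $B$ but may move ghosts.
\end{definition}

For a patch $P$ over $\xi^d$, let $P^{(d)}$ consist of $d$ copies $P\times\{i\}$, $0\le i<d$, which we call \emph{pieces}. In the $i$th piece, colors are changed by $\gamma^i$ and edges to $B$ are moved by $\beta^i$. We let $\sigma$ act on vertices and ghosts by $\sigma(x,i)=(x,i+1)$ for $i<d-1$ and $\sigma(x,d-1)=(\pi x,0)$, where $\pi$ is the permutation of $P$. An \emph{assembly} over $\xi$ is a disjoint union of objects $P^{(d)}$, in which we remember the pieces but not their numbering. Its weight is the product of the numbers $W(P)$. This is well defined, since renumbering the pieces only renames terminals and changes colors by an automorphism of $H$. The vertices of an assembly form a frame over $\xi$, whose monomial is the product of the monomials $\psi_d(p_P)$.

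Only a bounded part of each piece is involved in fitting the pieces together.

\begin{definition}
A \emph{shell} is either a single colored vertex, again called a dot, or consists of fewer than $k$ colored ghosts, each loose or linked, a set of colored \emph{ports}, and edges between ports and linked ghosts. Each port must have degree at least $1$, and each linked ghost must have degree at least $1$ and less than $k$. A shell may be empty. A \emph{shell system} over $\gamma$ is a finite indexed family of disjoint shells, with a permutation $\sigma$ of the shells and their elements that changes colors by $\gamma$ and preserves the rest of the structure.
\end{definition}

The shell of a dot is its vertex. The shell of a proper piece consists of its ghosts, the vertices joined to linked ghosts (these are the ports), and the edges at the linked ghosts. In this way each assembly has a shell system.

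We introduce a variable $t_\theta$ for each isomorphism class $\theta$ of shell systems in which the shells form a single orbit, and we call the length of this orbit the degree of $t_\theta$. A shell system $\cS$ is then determined up to isomorphism by the product $t_\cS$ of the variables of its orbits. We write $t_{d,P}$ for the variable of the shell system of $P^{(d)}$, and define the \emph{patch series}
\begin{equation}\label{eq:patch}
\cP_\xi=\sum_{d\ge1}\frac1d\sum_{[P]\text{ over }\xi^d}\frac{W(P)}{|\Aut P|}\;t_{d,P}\;\psi_d(p_P).
\end{equation}
It has finitely many terms of each degree in the $p$'s, and none of degree $0$.

An assembly that has a single orbit of $d$ pieces, one of them marked, is equivalent to a patch over $\xi^d$. There are $d$ ways to place the mark, so by (F1) the series $\cP_\xi$ counts assemblies with one orbit. By (F2), $\exp\cP_\xi$ counts all assemblies: each isomorphism class contributes its weight times $t_\cS\,p_\Phi$, divided by its number of automorphisms, where $\cS$ is its shell system and $\Phi$ its frame.

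\subsubsection{Gluing}

\begin{definition}
A \emph{gluing} of a shell system $\cS$ is a map $\varphi$, defined on its ghosts, such that
\begin{enumerate}
\item[(G1)] $\varphi$ commutes with $\sigma$, preserves colors, and is injective on the ghosts of each shell;
\item[(G2)] $\varphi$ sends each loose ghost to a dot and each linked ghost to a port of another shell;
\item[(G3)] the set of \emph{arcs} $(u,\varphi(g))$, where $u$ is a port joined to the ghost $g$, is closed under reversal.
\end{enumerate}
Let $\epsilon(\cS)$ be the number of $\sigma$-orbits of unordered pairs of distinct dots with adjacent colors, and let $J(\cS)$ be $2^{\epsilon(\cS)}$ times the number of gluings of $\cS$. We also write $J$ for the operator that replaces each monomial $t_\cS$ by $J(\cS)$ and is linear over the $p$'s.
\end{definition}

Thus $J(\cS)$ counts the ways to choose a gluing and a $\sigma$-invariant $H$-colored graph on the dots. We call an assembly with these two choices a \emph{glued assembly}. We claim that glued assemblies are equivalent to frames with outlines.

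Given an outline, make each vertex outside $\bigcup\cU$ a dot, and keep the edges between dots. Make each $X\in\cU$ a proper piece, with a ghost $g$ for each $v\in N(X)\cap U$. This ghost has the color of $v$ and is joined to the neighbors of $v$ in $X$. It is loose if $v$ is a dot and linked otherwise, and we put $\varphi(g)=v$. Conditions (P1), (P2), and (G1) are immediate. If $v$ lies in another member $X'$ of $\cU$, then its neighbors in $X$ belong to $N(X')$, so there are fewer than $k$ of them; this is (P3). These neighbors also give linked ghosts of $X'$ joined to $v$, so $v$ is a port; this is (G2). Finally, the arcs are the edges between different members of $\cU$, taken in both directions, so (G3) holds.

Conversely, given a glued assembly, let $\cU$ consist of the vertex sets of the proper pieces. Keep the edges between dots and replace each edge from a vertex $u$ to a ghost $g$ by the edge $u\varphi(g)$, drawing an edge only once if it arises from both its ends. This graph is invariant and $H$-colored by (G1) and (P2), and it has no edge inside a member of $\cU$ by (G2). By (G3), every edge of the graph that meets $X\in\cU$ arises from a ghost of $X$. So by (P1) and (G1), $\varphi$ is a bijection from the ghosts of $X$ onto $N(X)\cap U$, and $g$ and $\varphi(g)$ have the same neighbors in $X$. Hence $X$ is weak, and $\Phi_X$ is the frame $\Psi$ of the piece, up to renaming terminals and deleting unused ones.

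The two constructions are inverse to each other up to isomorphism, and they preserve automorphism groups, weights, and frames. Applying (F1) on both sides, we obtain a formula for the total weight of the outlines.

\begin{lemma}\label{lem:glue}
For every frame $\Phi$ over $\xi$, the sum of the weights of the outlines on $\Phi$ is $z_\Phi\,[p_\Phi]\,J\exp\cP_\xi$. This remains true if we restrict the pairs $(|X|,|N(X)\cap U|)$ allowed for members $X$ of the packing, and restrict the pairs $(|P|,|D|)$ allowed for proper patches in \eqref{eq:patch} in the same way.
\end{lemma}

\subsection{$k$-connected graphs}

We can now put the pieces together. Let $\cP_\xi^{<m}$ be the series \eqref{eq:patch} with the proper patches restricted to those with $|P|<m$. Let $\cP_\xi^{[n]}$ be the same series with the proper patches restricted to those with $2|P|+|D|\le n$. Both series retain all the dots.

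Suppose that $\xi$ has fewer than $k$ terminals and that $\Phi$ is a frame over $\xi$ with $m\ge1$ vertices. Its vertex set $U$ is weak in every graph on $\Phi$, so by Theorem~\ref{thm:sieve}(a) and Lemma~\ref{lem:outline} the weights of the outlines on $\Phi$ add up to $0$. Exactly one outline has the packing $\{U\}$, and its weight is $W(\Phi)$. In all the others, each member of the packing has fewer than $m$ vertices. By Lemma~\ref{lem:glue}, this expresses $W(\Phi)$ in terms of $\cP_\xi^{<m}$.

Now let $\Phi$ be a frame over $(\gamma,\varnothing)$ with $n>k$ vertices. A weak set $X$ is light if and only if $2|X|+|N(X)|\le n$. So by Theorem~\ref{thm:sieve}(b) and Lemmas~\ref{lem:outline} and~\ref{lem:glue}, the number of $k$-connected graphs on $\Phi$ is $z_\Phi\,[p_\Phi]\,J\exp\cP^{[n]}_{(\gamma,\varnothing)}$. Combining this with Lemma~\ref{lem:frames}, equation \eqref{eq:bp}, and Theorem~\ref{thm:quot}, we arrive at our main result.

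\begin{theorem}\label{thm:main}
Let $k\ge1$, let $H$ be a finite graph with loops allowed, and let $\Gamma=\Aut H$. For every context $\xi$ with fewer than $k$ terminals,
\begin{equation}\label{eq:main}
J\exp\cP_\xi=1.
\end{equation}
These equations determine all the weights $W$, by induction on $m$: if $\Phi$ is a frame over $\xi$ with $m\ge1$ vertices, then
\begin{equation}\label{eq:Wrec}
W(\Phi)=-z_\Phi\,[p_\Phi]\,J\exp\cP_\xi^{<m}.
\end{equation}
The $\Gamma$-cycle index of the species of $k$-connected $H$-colored graphs is
\begin{equation}\label{eq:Z}
Z^\Gamma_{\cG_{H,k}}(\gamma)=\sum_{n>k}\Bigl\langle J\exp\cP^{[n]}_{(\gamma,\varnothing)}\Bigr\rangle_n,
\end{equation}
where $\langle\,\cdot\,\rangle_n$ means that we set $p_{j,o}=p_j$ and take the terms of degree $n$. In particular, with $H=K_2$, the cycle index of the species of $k$-connected bipartite graphs is
\begin{equation}\label{eq:ZBP}
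Z_{\BP_k}=\frac12\sum_{n>k}\Bigl\langle J\exp\cP^{[n]}_{(e,\varnothing)}+J\exp\cP^{[n]}_{(\tau,\varnothing)}\Bigr\rangle_n,
\end{equation}
and when $H$ is one vertex with a loop, \eqref{eq:Z} is the cycle index of the species of all $k$-connected graphs.
\end{theorem}

For $k=1$ there are no terminals or ghosts, the critical sets are the components, and $-W(\Phi)$ is the number of connected graphs on $\Phi$. Then \eqref{eq:main} is the $\Gamma$-cycle index form of \eqref{eq:exp}, which is used in \cite{GG} to count connected bicolored graphs. For $k=2$, equation \eqref{eq:ZBP} gives the cycle index for bipartite blocks found in \cite{GG}, apart from the blocks with one or two vertices, which our definition excludes.

\subsection{Evaluating the formula}

\subsubsection{Computing $J$}

If all the shells of $\cS$ are dots then $J(\cS)=2^{\epsilon(\cS)}$. Otherwise, choose a shell $s$ that is not a dot, and let $O$ be its orbit. A \emph{partial gluing} at $O$ is a map $\varphi_0$ satisfying (G1)--(G3) on a $\sigma$-invariant set of ghosts, such that this set includes all ghosts of $O$ and every other ghost in it is sent to a port of $O$. Let $\cS/\varphi_0$ be the shell system obtained by deleting the shells of $O$, the ghosts in the domain of $\varphi_0$, and any ports left with degree $0$. It has the same dots as $\cS$.

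Given a gluing $\varphi$, let $\varphi_0$ be its restriction to the ghosts that lie in $O$ or are sent into $O$, and let $\varphi_1$ be its restriction to the others. The arcs of $\varphi_0$ are exactly the arcs of $\varphi$ with an end in $O$, so both restrictions satisfy (G3). A port in the image of $\varphi_1$ is the head of an arc of $\varphi_1$, hence also the tail of one, and so it is not deleted. Thus $\varphi_0$ is a partial gluing and $\varphi_1$ is a gluing of $\cS/\varphi_0$. Conversely, the union of any such $\varphi_0$ and $\varphi_1$ is a gluing. Only injectivity needs checking, and it holds because on a shell outside $O$ the values of $\varphi_0$ lie in $O$ while those of $\varphi_1$ do not. Therefore
\begin{equation}\label{eq:Jrec}
J(\cS)=\sum_{\varphi_0}J(\cS/\varphi_0).
\end{equation}

Since $\varphi_0$ commutes with $\sigma$, it is determined by its values on the ghosts of $s$ and on the ghosts that it sends into $s$. By (G3), each ghost sent into $s$ belongs to one of the at most $k-1$ shells into which ghosts of $s$ are sent. A shell other than a dot has at most $k-1$ ghosts and $(k-1)^2$ ports. So if $\cS$ has at most $n$ shells, there are $O(n^{k-1})$ candidates for $\varphi_0$, and each can be tested in polynomial time. Here and below, implied constants depend on $k$ and $H$.

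\subsubsection{The cost of the computation}

We need only the boundedly many contexts whose set of terminals is $\{1,\dots,b\}$ with $b<k$, and their extensions by fewer than $k$ ghosts. In each of these there are boundedly many variables $p_{j,o}$ of any one degree. The same is true of the $t_\theta$, since an orbit of $d$ shells is determined by one shell and the action of $\sigma^d$ on it. If there are at most $r$ variables of each degree, then for any $\eta>0$ the number of monomials of degree at most $n$ is at most
\[
e^{n\eta}\prod_{j\ge1}(1-e^{-j\eta})^{-r}\le\exp\Bigl(n\eta+\frac{r\pi^2}{6\eta}\Bigr),
\]
which is $e^{O(\sqrt n)}$ for $\eta=n^{-1/2}$. Thus \eqref{eq:Jrec} gives a table of $J(t_\cS)$ for all monomials of degree at most $n$ in $e^{O(\sqrt n)}$ operations.

To list the terms of \eqref{eq:patch} we number the ghosts. By (F1), the sum over proper patches with $i$ ghosts and denominators $|\Aut P|$ is $1/i!$ times a sum over the choices of $\delta$, colors, and kinds on $D=\{1,\dots,i\}$, and over classes of frames $\Psi$ with denominators $z_\Psi$. Conditions (P1)--(P3) and the monomials $t_{d,P}$ and $p_P$ can be read off from these choices and $p_\Psi$. In each term the degree in the $t$'s is at most the degree in the $p$'s. So when all series are truncated beyond degree $n$ in the $p$'s, they have $e^{O(\sqrt n)}$ terms, and an exponential takes at most $n$ multiplications of such series. We apply \eqref{eq:Wrec} for $m=1,\dots,n$ and then \eqref{eq:Z}, for a total of $e^{O(\sqrt n)}$ arithmetic operations.

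The numbers that occur have polynomially many digits. Indeed, a critical set $X$ induces a connected graph, since each of its components is weak. So $X$ is determined by $N(X)$ and one vertex, and a graph has only polynomially many critical sets. It follows that $|w|$ and $|W|$ are at most $2^{n^{O(1)}}$, and the same bound for $J$ is clear from its definition. The denominators in the truncated series $\cP_\xi$ divide $k!\,(n!)^2$, so those in its exponential divide $n!\,(k!\,(n!)^2)^n$.

For labeled graphs we need only $\gamma=e$ and frames in which all permutations are trivial. Outlines on these frames are cut into patches with $d=1$ whose permutations are again trivial, so the argument leading to \eqref{eq:Wrec} and \eqref{eq:Z} stays within this class. Only variables of degree $1$ then occur. There are boundedly many of them, and so there are only polynomially many monomials. We have proved the following bounds.

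\begin{theorem}\label{thm:time}
Fix $k$ and $H$. The terms of degree $n$ in $Z^\Gamma_{\cG_{H,k}}$ can be computed in $e^{O(\sqrt n)}$ bit operations, and the coefficient of $p_1^n$ in $Z_{\cG_{H,k}}$ in $n^{O(1)}$ bit operations. In particular, the numbers of $k$-connected bipartite graphs and of $k$-connected graphs on $n$ vertices can be computed in polynomial time in the labeled case and in time $e^{O(\sqrt n)}$ in the unlabeled case.
\end{theorem}

\subsection{Edge-connectivity}

Let $\partial(X)$ be the number of edges leaving $X$. A graph with $n\ge2$ vertices is \emph{$k$-edge-connected} if $\partial(X)\ge k$ for every nonempty proper subset $X$ of its vertices. In this section we call a nonempty set $X$ weak if $\partial(X)<k$, and light if in addition $2|X|\le n$. Critical sets are again the minimal weak sets, and a graph is $k$-edge-connected if and only if it has no light set.

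If two distinct critical sets $X$ and $Y$ met, then $X\setminus Y$ and $Y\setminus X$ would be nonempty proper subsets of them. One of these would be weak, by the standard inequality
\[
\partial(X\setminus Y)+\partial(Y\setminus X)\le\partial(X)+\partial(Y).
\]
So the critical sets are pairwise disjoint. Lemma~\ref{lem:cluster} is now trivial, and if there is a light set then any light critical set serves as $A$ in Lemma~\ref{lem:atom}. Hence the proof of Theorem~\ref{thm:sieve} applies, with (b) detecting $k$-edge-connectivity for $n\ge2$. A weak set still has fewer than $k$ neighbors, and cutting an outline into pieces preserves the number of edges leaving each member of the packing. The remaining arguments therefore apply with the changes listed below.

\begin{theorem}\label{thm:edge}
Define $W(\Phi)$ with the new critical sets, for the nonempty frames with $\sum_u|T(u)|<k$. Add this condition on $\Psi$ to \textup{(P1)}, and let $\cP^{[n]}_\xi$ retain the dots and the proper patches with $2|P|\le n$. Then \eqref{eq:Wrec} holds for these frames, and the right sides of \eqref{eq:Z} and \eqref{eq:ZBP}, summed over $n\ge2$, give the cycle indices for $k$-edge-connected $H$-colored and bipartite graphs. The bounds of Theorem~\ref{thm:time} hold for these graphs as well.
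\end{theorem}

\appendix
\section{Numerical examples}\label{s:num}

The following computations illustrate the formulas and are not needed for the proofs.

\paragraph{Overlapping critical sets.}
Let $k=2$ and let $U$ be a component that is a $4$-cycle. Its critical subsets are its four triples, each with weight $w=-1$ for the identity automorphism. Any two of them meet and cover $U$, so $w(U,e)=\binom42-\binom43+\binom44=3$. The sum in Theorem~\ref{thm:sieve}(a) is $1-4+3=0$.

\paragraph{Labeled $3$-connected graphs on six vertices.}
The light sets of nonzero weight are the vertices of degree at most $2$ and the critical pairs, all of weight $-1$. The vertices of a critical pair have degree $3$. Summing first over the single vertices in a packing leaves only the graphs of minimum degree at least $3$, of which there are $1858$. Those with a critical pair consist of two copies of $K_4$ sharing an edge, which may be kept or deleted. There are $\binom62\cdot3\cdot2=90$ of these, each with two disjoint critical pairs. Theorem~\ref{thm:sieve}(b) gives $1858-2\cdot90+90=1768$, in agreement with \cite[A005644]{OEIS}.

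\paragraph{A color-reversing term.}
We evaluate \eqref{eq:Z} for $H=K_2$, $k=2$, $\gamma=\tau$, and $n=4$. The proper patches with two vertices and no ghost have weight $0$, so only patches with one vertex contribute, and these exist over $(\tau,\varnothing)^d$ only for even $d$. Let $a_d$, $b_d$, $c_d$, and $f_d$ be the variables for a dot and for a proper patch with no ghost, a loose ghost, and a linked ghost. Each variable comes from two patches, one for each color, and the proper patches have weight $-1$. Up to degree $4$,
\[
\cP^{[4]}_{(\tau,\varnothing)}=p_2\,(a_2-b_2-c_2-f_2)+\tfrac12\,p_4\,(a_4-b_4-c_4-f_4).
\]
The nonzero values of $J$ on the monomials of degree $4$ in these variables are
\[
\begin{array}{c|ccccccccc}
t_\cS&a_2^2&a_2b_2&a_2c_2&a_2f_2&b_2^2&b_2f_2&f_2^2&a_4&b_4\\\hline
J(\cS)&8&2&2&2&1&1&2&2&1
\end{array}
\]
so the terms of degree $4$ in $Z^{\Sym_2}_{\BC_2}(\tau)$ are
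\[
\tfrac12\,p_2^2\,(8-4-4-4+1+2+2)+\tfrac12\,p_4\,(2-1)=\tfrac12\,(p_2^2+p_4).
\]
This agrees with a direct count. The only graph involved is $K_{2,2}$, which has four color-preserving automorphisms and four color-reversing ones, two of cycle type $(2,2)$ and two of cycle type $(4)$.

\end{document}
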